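# Connected correlations of finite order in fermion and spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bosonic state whose connected correlations vanish above some order is Gaussian. This is false for fermions and for spins, and this article establishes what replaces it. For $N$ spins in an arbitrary state, vanishing connected correlations above order $k$ imply that the variance of a collective spin is at most $CkN$, with $C$ an absolute constant. The dependence on $k$ is optimal. The bound persists when the high orders are merely controlled, so that a large variance $\chi N$ forces a connected correlation of some high order $n$ to reach the size $(\chi/C)^{n-1}$ per site. For fermions, a similar bound holds with $9k^4$ in place of $Ck$. For fermions and for spins 1/2, truncation at any fixed order also makes the full counting statistics asymptotically Gaussian. As an application, the loss of the cumulant hierarchy under one-axis twisting is proved for large atom numbers.

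## 1. Introduction

Detectors with single-atom resolution now measure connected correlations well beyond second order [1]. Many theories of the same experiments close their equations by discarding all connected correlations above an order $k$, for spins [2] as well as for fermions [3]. Such closures are known to fail in specific models [4]. This raises a question that does not depend on any model: which states can have connected correlations of finite order?

For bosons, the answer is classical. Marcinkiewicz showed that a random variable with finitely many non-zero cumulants is Gaussian [5], and Robinson proved the analogue for Bose fields [6]. In their review, Chalopin *et al.* remark that they know of no such conclusion for fermions or spins [1]. They then observe, for a spin $J=8$ under one-axis twisting, that the hierarchy of cumulants disappears in the strongly correlated regime.

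Existing extensions do not settle the question. Baumann and Hegerfeldt treated non-commuting operators, with cumulants in which an operator may be repeated [7]. A single fluctuating spin already has infinitely many of those, so their theorem does not constrain correlations between different spins. Rajagopal and Sudarshan stated a version for anticommuting variables [8], but Sec. 2.2 shows that the literal statement cannot hold for the usual cumulants of lattice fermions. Quantitative Marcinkiewicz theorems [9] take as input a zero-free region of the generating function. The closest classical works are Kerscher's positivity constraints on point processes with truncated factorial cumulants [10], and the description of admissible binary cumulants by polynomial inequalities [11].

The present article answers the question for both fermions and spins, with bounds that are uniform in the system size. No Hamiltonian, geometry, symmetry or purity is assumed. After stating the results, we treat fermions, then spins, and finally one-axis twisting.

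## 2. Connected correlations of finite order

### 2.1 Definitions

**Fermions.** Consider $N$ modes with Majorana operators $\gamma_1,\dots,\gamma_{2N}$, where $\{\gamma_a,\gamma_b\}=2\delta_{ab}$, in a state $\rho$ that commutes with parity. Write $\gamma_S$ for the ordered product over a set $S$. With Grassmann variables $\theta_a$, the cumulants $\kappa_B$ are defined by

$$Z(\theta)=\sum_S\langle\gamma_S\rangle\theta_S=\exp\sum_B\kappa_B\theta_B, \tag{1}$$

and are extended antisymmetrically in their indices. The state has *order at most $k$* if $\kappa_B=0$ for $|B|>k$. This property survives Bogoliubov transformations and restriction to a subset of modes. We set

$$A_j=i\gamma_{2j-1}\gamma_{2j}=2\hat n_j-1,\qquad \lambda_n=\max_a\Big\|\sum_{B\not\ni a,\ |B|=n-1}\kappa_{aB}\gamma_B\Big\| .$$

**Spins.** Consider $N$ spins of any size, with one Hermitian observable $A_i$ on each, $\|A_i\|\le1$. The connected correlations between distinct spins are defined by

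$$m_S=\Big\langle\prod_{i\in S}A_i\Big\rangle=\sum_{\text{partitions }\pi\text{ of }S}\ \prod_{B\in\pi}\kappa_B . \tag{2}$$

Again, order at most $k$ means $\kappa_B=0$ for $|B|>k$. Only the chosen observables enter this condition. We measure the fluctuations per site and the $n$-spin correlations per site by

$$\chi=\max_{S,\ s_i=\pm1}\frac{\operatorname{Var}\big(\sum_{i\in S}s_iA_i\big)}{|S|},\qquad \Lambda_n=\max_{S,\ |t_i|\le1}\frac1{|S|}\Big|\sum_{B\subset S,\ |B|=n}\kappa_B\prod_{i\in B}t_i\Big| ,$$

where $S$ is non-empty and the $t_i$ are complex.

### 2.2 Non-Gaussian states of finite order

The fermionic state $\rho\propto\prod_r(1+\gamma_{4r+1}\gamma_{4r+2}\gamma_{4r+3}\gamma_{4r+4})$ has $\log Z=\sum_r\theta_{4r+1}\theta_{4r+2}\theta_{4r+3}\theta_{4r+4}$. Its order is exactly four. Likewise, a product of blocks of $k$ spins, each in the state $\propto1+\sigma^z_1\cdots\sigma^z_k$, has order exactly $k$. Truncation therefore does not force Gaussianity at the microscopic level.

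### 2.3 Main results

**Theorem 1 (fermions).** *Let $k\ge4$.*

*(a) If $\lambda_n\le k^{n-1}$ for all $n>k$, and in particular if the order is at most $k$, then for every $j$*

$$\sum_l|\operatorname{Cov}(A_j,A_l)|\le9k^4 .$$

*(b) If the order is at most $k$, then $X=\sum_jA_j$ satisfies*

$$\Big|\log\langle e^{sX}\rangle-s\langle X\rangle-\tfrac12s^2\operatorname{Var}X\Big|\le C_kN|s|^3\qquad\text{for real }|s|\le\tfrac12, \tag{3}$$

*where $C_k$ depends only on $k$. Equation (3) also holds for spins of order at most $k$ with $A_i^2=1$.*

Take $s$ of order $N^{-1/2}$ in Eq. (3). Whenever $\operatorname{Var}X/N$ converges, $(X-\langle X\rangle)/\sqrt N$ tends to a Gaussian variable, together with all its cumulants. Robinson's conclusion is thus recovered for the counting statistics of any large set of modes.

**Theorem 2 (spins).** *There is an absolute constant $C$ such that, for every state and every integer $k\ge2$,*

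$$\chi\le C\,\max\Big\{k,\ \max_{n>k}\Lambda_n^{1/(n-1)}\Big\}. \tag{4}$$

*In particular, order at most $k$ implies $\operatorname{Var}(\sum_iA_i)\le CkN$. Apart from the value of $C$, Eq. (4) is optimal for every $k$.*

Equivalently, for every $k<\chi/C$ there is an $n>k$ with $\Lambda_n\ge(\chi/C)^{n-1}$. Large fluctuations require high-order correlations that are large, and not only non-zero.

| System of order at most $k$ | Must be Gaussian? | Collective fluctuations |
|---|---|---|
| Bosons [6] | Yes | Gaussian, with no bound on the variance |
| Fermions | No | Asymptotically Gaussian, variance $\le 9k^4N$ |
| Spins 1/2 | No | Asymptotically Gaussian, variance $\le CkN$ |

*Table 1. Consequences of truncating the connected correlations.*

We shall use two classical inequalities of Bernstein [12]. A trigonometric polynomial $f$ of degree $D$ obeys $\sup|f^{(n)}|\le D^n\sup|f|$. An algebraic polynomial $p$ of degree $D$ obeys $|p^{(n)}(0)|\le D^n\sup_{[-1,1]}|p|$. Both extend to operator-valued polynomials by applying linear functionals.

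## 3. Interacting fermions

### 3.1 Tilted states

**Norms.** For a Grassmann polynomial $R=\sum_B r_B\theta_B$, let $R(x\gamma)=\sum_B r_Bx^{|B|}\gamma_B$ and $\|R\|_x=\|R(x\gamma)\|$. The sign flips $\gamma_a\to\pm\gamma_a$ are automorphisms, so averaging over them cannot increase a norm. Hence $\|R\|_x$ is non-decreasing in $|x|$ for real $x$, and does not increase when some variables are set to zero. If $R$ has degree at most $D$, Bernstein's inequality bounds its homogeneous parts:

$$\|R_n\|_1\le (D/x)^n\,\|R\|_x/n! . \tag{5}$$

**Auxiliary fermions.** Let $V$ be a set of labels, and let $Z_V$ be $Z$ with all other variables set to zero. Introduce auxiliary Majorana operators $\eta_b$ for $b\in V$, plus an idle one if $|V|$ is odd. Represent the two families as $\gamma_b\otimes\Pi$ and $1\otimes\eta_b$, with $\Pi$ the auxiliary parity. They then anticommute. The partial expectation $\mathbb E$ in the state $\rho$ satisfies $\mathbb E[\gamma_S\eta_T]=\langle\gamma_S\rangle\eta_T$, because odd moments vanish.

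The operators $u_b=i\gamma_b\eta_b$ are commuting Hermitian involutions. For $\beta>0$, set $\delta=\tanh\beta$, $x=\sinh\beta$ and

$$F_V=\prod_{b\in V}(1+\delta u_b)=\sum_{S\subset V}\delta^{|S|}\epsilon_S\,\gamma_S\eta_S, \tag{6}$$

where $\epsilon_S=1$ for even $|S|$ and $\epsilon_S=i$ for odd $|S|$. The operator $F=F_V$ is positive and proportional to $e^{\beta U}$, with $U=\sum_bu_b$. Every auxiliary unit vector $v$ therefore defines a state of the joint system,

$$\langle Y\rangle_v=\frac{\langle v|\mathbb E[F^{1/2}YF^{1/2}]|v\rangle}{\langle v|\mathbb E[F]|v\rangle}.$$

The following identity plays the role of integration by parts in Stein's method [13].

**Lemma 1.** *For every Grassmann polynomial $R$ in the variables of $V$,*

$$(RZ_V)(\delta\eta)=\mathbb E\big[F^{1/2}R(x\eta)F^{1/2}\big].$$

*Proof.* By Eq. (6), $\mathbb E[F_{V'}]=Z_{V'}(\delta\eta)$ for every $V'\subset V$. For $R=\theta_B$, the left-hand side is thus $\delta^{|B|}\mathbb E[\eta_BF_{V\setminus B}]$. The operator $\eta_B$ anticommutes with $u_b$ for $b\in B$ and commutes with the other $u_b$. Hence $F^{1/2}\eta_BF^{1/2}=(1-\delta^2)^{|B|/2}\eta_BF_{V\setminus B}$. Since $x=\delta/\sqrt{1-\delta^2}$, the two sides agree. ∎

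### 3.2 Summable correlations

Let $P_a=\sum_{B\not\ni a}\kappa_{aB}\theta_B$, and let $P_a^{\le}$ be its part with $|B|\le k-1$.

**Lemma 2.** *Under the hypothesis of Theorem 1(a), $\|P_a^\le\|_{1/(2k)}\le2$.*

*Proof.* Let $V$ contain all labels except $a$, and take $\beta=1/(2k)$. Equation (1) gives $\sum_{S\subset V}\langle\gamma_a\gamma_S\rangle\theta_S=P_aZ_V$. By Eq. (6), this means $\mathbb E[\gamma_aF]=i(P_aZ_V)(\delta\eta)$. Since $\gamma_a$ commutes with $F$, Lemma 1 yields

$$\langle iP_a(x\eta)\rangle_v=\langle\gamma_a\rangle_v\in[-1,1]\qquad\text{for every }v.$$

Put $H=iP_a^\le(x\eta)$. This operator is Hermitian, because $\kappa_S$, like $\langle\gamma_S\rangle$, is $i^{|S|/2}$ times a real number. As $kx<0.51$, the omitted terms have norm at most $\sum_{n>k}(kx)^{n-1}<0.14$. Thus $|\langle H\rangle_v|\le1.14$.

Now choose $v$ with $Hv=hv$ and $|h|=\|H\|$, and define

$$f(z)=e^{-zU/2}He^{zU/2}=i\sum_{|B|\le k-1}\kappa_{aB}\,x^{|B|}\eta_B\,e^{z\sum_{b\in B}u_b}.$$

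We have $HF=F^{1/2}f(\beta)F^{1/2}$, so $\langle f(\beta)\rangle_v=h$. Taking the complex conjugate gives $\langle f(-\beta)\rangle_v=h$.

On the imaginary axis, $f$ is a trigonometric polynomial of degree below $k$ and of constant norm $\|H\|$. Therefore $\|f^{(n)}(0)\|\le k^n\|H\|$. The Taylor series of $[f(\beta)+f(-\beta)]/2$ then gives

$$|h-\langle H\rangle_v|\le(\cosh k\beta-1)\|H\|\le0.13\,\|H\| .$$

It follows that $\|H\|\le1.14/0.87<2$. Since $x\ge1/(2k)$, the lemma is proved. ∎

**Proof of Theorem 1(a).** Write $(a,a')=(2j-1,2j)$ and $(b,b')=(2l-1,2l)$. For $l\ne j$,

$$\operatorname{Cov}(A_j,A_l)=-\kappa_{aa'bb'}+\kappa_{ab}\kappa_{a'b'}-\kappa_{ab'}\kappa_{a'b}.$$

Each row of the matrix $(\kappa_{ab})$ has Euclidean norm at most one. By Cauchy–Schwarz, the last two terms contribute at most $1$ to the sum over $l$. The term $l=j$ also contributes at most $1$.

Next take $x=1/(2k)$ and average $P_a^\le(x\gamma)$ over simultaneous sign flips of $\gamma_b$ and $\gamma_{b'}$, independently for each $l\neq j$. Only complete pairs survive, multiplied by $\gamma_{a'}$. The result is $x\gamma_{a'}\,p\big((x^2A_l)_{l\ne j}\big)$, where $p$ is a multi-affine polynomial of degree at most $k/2$ with linear coefficients $-i\kappa_{aa'bb'}$.

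By Lemma 2, $|p|\le4k$ at the vertices of the cube $|t_l|\le1/(4k^2)$, and hence on the whole cube. Bernstein's inequality along the direction $t_l\propto\operatorname{sgn}\kappa_{aa'bb'}$ gives

$$\sum_{l\ne j}|\kappa_{aa'bb'}|\le(k/2)(4k^2)(4k)=8k^4 .$$

Finally, $2+8k^4\le9k^4$. ∎

In the Fermi–Hubbard model, the staggered magnetisation is a signed sum of occupation numbers. A state in which its variance is of order $N^2$ must therefore have non-zero cumulants of order at least a constant times $N^{1/4}$.

### 3.3 Gaussian counting statistics

We now prove Theorem 1(b). All $O(\cdot)$ constants depend only on $k$.

**Removing one mode.** Let $t=\tanh s\neq0$ and $G=\prod_{l\ge2}(1+tA_l)$. Then

$$\frac{\langle A_1e^{sX}\rangle}{\langle e^{sX}\rangle}=\frac{\mu+t}{1+t\mu},\qquad \mu=\frac{\langle A_1G\rangle}{\langle G\rangle}\in[-1,1]. \tag{7}$$

Take $V=\{3,\dots,2N\}$ and write $\log Z=\log Z_V+\theta_1P'+\theta_2P''+\theta_1\theta_2P'''$. The coefficient of $\theta_1\theta_2$ in $Z$ gives

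$$\sum_{S\subset V}\langle A_1\gamma_S\rangle\theta_S=RZ_V,\qquad R=i(P'''-P'P'').$$

The polynomial $R$ is even, of degree at most $2k$, and its homogeneous parts satisfy $\|R_n\|_1=O(1)$. Indeed, $P'$, $P''$ and $\theta_2P'''$ are obtained from $P_1$ and $P_2$ by sign averaging, so Lemma 2 and Eq. (5) bound their homogeneous parts. The Grassmann product of two homogeneous polynomials is the top-degree part of their operator product, so Eq. (5) bounds it too.

Choose $\delta^2=|t|$, and let $v$ be the Fock state with $\eta_{2l-1}\eta_{2l}v=i\operatorname{sgn}(t)\,v$ for all $l\ge2$. Then $\langle v|Z_V(\delta\eta)|v\rangle=\langle G\rangle$ and $\langle v|(RZ_V)(\delta\eta)|v\rangle=\langle A_1G\rangle$. Since $x^2=|t|/(1-|t|)$, Lemma 1 gives

$$\mu=\langle R(x\eta)\rangle_v=R_0+x^2\langle R_2(\eta)\rangle_v+O(t^2). \tag{8}$$

**The quadratic term.** Let $c_l$ be the annihilation operators of $v$, and let $d_l$ be the same linear combinations of the $\gamma$'s. The state $\langle\cdot\rangle_v$ is represented by the Hilbert–Schmidt vector $\Psi\propto F^{1/2}(\rho^{1/2}\otimes v)$. From $F^{1/2}\eta_bF^{-1/2}=\cosh\beta\,\eta_b+i\sinh\beta\,\gamma_b$ we obtain

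$$c_l\Psi=-i\delta\,d_l\Psi . \tag{9}$$

Normal ordering writes $R_2(\eta)$ as the constant $\langle v|R_2(\eta)|v\rangle$ plus three terms, of types $cc$, $c^\dagger c$ and $c^\dagger c^\dagger$. Fourier averaging over $c\to e^{i\phi}c$ shows that each has norm at most $2\|R_2\|_1$. By Eq. (9), the expectation of each is $\pm\delta^2$ times that of the same expression in the $d$'s, and is therefore $O(|t|)$.

Only the monomials $\eta_{2l-1}\eta_{2l}$ contribute to the constant. It thus equals $r\operatorname{sgn}t$, with $r=O(1)$ independent of $t$. Equation (8) becomes $\mu=R_0+rt+O(t^2)$.

**Summing over modes.** The left-hand side of Eq. (7) is consequently an affine function of $s$, up to $O(s^2)$. The same holds for every mode. Hence $\frac{d}{ds}\log\langle e^{sX}\rangle$ is affine up to $O(Ns^2)$. Its two coefficients must be $\langle X\rangle$ and $\operatorname{Var}X$, and integration gives Eq. (3).

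For spins with $A_i^2=1$, take the fermionic state that is diagonal in the occupation basis and has the same joint distribution of the $A_i$. By Eq. (2), it has $\log Z=\sum_B\kappa_B\prod_{j\in B}(-i\theta_{2j-1}\theta_{2j})$. Its order is at most $2k$, so Eq. (3) applies. ∎

## 4. Spin models

### 4.1 The optimal bound on fluctuations

The proof of Theorem 2 encodes the pair correlations in an operator $Q$ and compares two estimates of its powers. The upper estimate comes from the control of high orders, and the lower one from the size of $\chi$.

It suffices to show that, for even $k$,

$$\Lambda_n\le k^{n-1}\ \text{ for all }n>k \tag{10}$$

implies $\chi\le10^9k$. Indeed, Eq. (10) holds when $k$ is replaced by the maximum in Eq. (4), rounded up to an even integer. This rounding at most doubles the maximum.

**Auxiliary qubits.** Fix a set $T$ of $M$ sites. Attach a qubit to each site, with raising operator $\xi_i=|1\rangle\langle0|$, and define

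$$W_n=\sum_{B\subset T,\ |B|=n}\kappa_B\prod_{i\in B}\xi_i,\qquad Q=W_2 .$$

The $\xi_i$ commute and $\xi_i^2=0$, so Eq. (2) reads $\exp\sum_nz^nW_n=\sum_{S\subset T}z^{|S|}m_S\prod_{i\in S}\xi_i$. Since $|m_S|\le1$,

$$\Big\|\exp\sum_nz^nW_n\Big\|\le(1+|z|)^M\qquad\text{for all complex }z. \tag{11}$$

Each $\xi_i$ is a compression of the cyclic shift on $\mathbb C^3$. Thus $W_n$ is a compression of the same polynomial evaluated at commuting unitaries, and $\|W_n\|\le\Lambda_nM$.

**Isolating the pair correlations.** Cumulants of a given order can be selected by combining replicas with complex weights, as in Good's formula [14]. Here the weights are built from the zeros of the truncated exponential, studied by Szegő [15].

**Lemma 3.** *Assume Eq. (10) with $k$ even. For $0<\alpha\le1/2$ and complex $\zeta$ with $|\zeta|=\alpha^2/(4k)$, one has $\|e^{\zeta Q}\|\le e^{2\alpha M}$.*

*Proof.* Let $q=k/2$ and factorise $\sum_{j=0}^q(-y)^j/j!=\prod_{l=1}^q(1-w_ly)$. Taking logarithms gives $\sum_lw_l=1$ and $\sum_lw_l^j=0$ for $2\le j\le q$.

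For $|y|\le q/4$, the omitted part of the exponential series has modulus at most $\frac43(e/4)^{q+1}<e^{-q/4}\le|e^{-y}|$. The polynomial has no zero in this disc, so $|w_l|\le4/q$.

Consider the $k$ numbers $z=\pm\sqrt{\zeta w_l/2}$. They satisfy $|z|\le\alpha/k$. Their power sums $p_n$ vanish for $1\le n\le k$, except that $p_2=\zeta$. Therefore

$$e^{\zeta Q}=\exp\Big(-\sum_{n>k}p_nW_n\Big)\ \prod_z\exp\Big(\sum_nz^nW_n\Big).$$

By Eq. (11), the product over $z$ has norm at most $e^{\alpha M}$. Moreover, $\sum_{n>k}|p_n|\,\|W_n\|\le M\sum_{n>k}\alpha^n\le\alpha M$. ∎

Cauchy's formula now gives $\|Q^m\|\le m!\,(4k/\alpha^2)^me^{2\alpha M}$. Choosing $\alpha=m/M$ and using $m!\le m^m$, we obtain

$$\|Q^m\|^{1/m}\le4e^2kM^2/m\qquad\text{for }1\le m\le M/2. \tag{12}$$

**Choosing the sites.** We may assume $\chi\ge16$. Take $S$ and signs that attain $\chi$, and absorb the signs into the $A_i$. This changes neither $\chi$ nor $\Lambda_n$. Let $G$ be the covariance matrix on $S$.

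The $\pi/2$ theorem [16], in its dual form, states that every real positive semidefinite matrix $G$ admits a diagonal $D\succeq G$ with $\operatorname{Tr}D\le\frac\pi2\max_{s_i=\pm1}s^{\mathsf T}Gs$. Here this gives $\operatorname{Tr}D\le\frac\pi2\chi|S|$.

Let $T=\{i\in S:D_{ii}\le8\pi\chi\}$ and $M=|T|$. Then $|S\setminus T|\le|S|/16$, so the sum of the discarded spins has variance at most $\chi|S|/16$. By the triangle inequality for standard deviations, $\operatorname{Var}(\sum_{i\in T}A_i)\ge\frac9{16}\chi M$.

Let $K$ be the restriction of $G$ to $T$, with its diagonal set to zero. Since $0\le G_{ii}\le1$,

$$\|K\|\le8\pi\chi,\qquad\sum_{i,j}K_{ij}\ge\chi M/2 . \tag{13}$$

In particular, $M\ge2$.

**Lower bound on the powers.** The operator $Q=\sum_{i<j}K_{ij}\xi_i\xi_j$ is nilpotent, but it nearly commutes with its adjoint. Put $\nu_i=\xi_i\xi_i^\dagger$ and $R_i=\sum_jK_{ij}\xi_j$. Separating the pairs that share one site from those that share two, we find

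$$[Q^\dagger,Q]=\sum_i(1-2\nu_i)R_i^\dagger R_i-\sum_{i,j}K_{ij}^2(1-2\nu_i)(1-\nu_j)+\sum_{i<j}K_{ij}^2(1-\nu_i-\nu_j).$$

The operator $R_i$ does not act on site $i$. For any unit vector $\phi$, we have $\sum_i\|R_i\phi\|^2\le\|K\|^2\sum_j\|\xi_j\phi\|^2\le\|K\|^2M$. This bounds the first sum. The other two have norms at most $\operatorname{Tr}K^2$ and $\frac12\operatorname{Tr}K^2$. Altogether,

$$\|[Q^\dagger,Q]\|\le\tfrac52\|K\|^2M\le\Gamma:=2^{11}\chi^2M .$$

We now adapt the standard argument for powers of hyponormal operators [17]. Let

$$\phi_0=\Big(\frac{|0\rangle+|1\rangle}{\sqrt2}\Big)^{\otimes M},\qquad\phi_j=Q^j\phi_0,\qquad r_j=\frac{\|\phi_{j+1}\|^2}{\|\phi_j\|^2}.$$

Equation (13) gives $\langle\phi_0|Q|\phi_0\rangle=\frac18\sum_{i,j}K_{ij}\ge\chi M/16$, so $r_0\ge2^{-8}\chi^2M^2$. By Cauchy–Schwarz, $\|\phi_j\|^2\le\|Q^\dagger\phi_j\|\,\|\phi_{j-1}\|$. Hence

$$\|Q\phi_j\|^2\ge\|Q^\dagger\phi_j\|^2-\Gamma\|\phi_j\|^2\ge(r_{j-1}-\Gamma)\|\phi_j\|^2 .$$

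By induction, $r_j\ge2^{-9}\chi^2M^2$ for all $j\le2^{-20}M$. For $m=\lfloor2^{-20}M\rfloor+1$, which is at most $M/2$, this gives

$$\|Q^m\|^{1/m}\ge2^{-9/2}\chi M .$$

Comparison with Eq. (12) yields $\chi\le2^{49/2}\cdot4e^2\,k<10^9k$. This proves Eq. (4).

**Optimality.** Take a product of GHZ states of $L\ge k$ spins each, with $A_i=\sigma_i^z$. Then $\chi=L$. Connected correlations between blocks vanish. Within a block, $\kappa_B/|B|!$ is a Taylor coefficient of $\log\cosh$, and has modulus at most one. Hence $\Lambda_n\le L^{n-1}$, and the maximum in Eq. (4) is at most $L=\chi$. For $L=k$, the order is at most $k$. ∎

The quantum Fisher information for the generator $\frac12\sum_iA_i$ is at most $\operatorname{Var}(\sum_iA_i)$. Theorem 2 therefore bounds it by $CkN$ in states of order at most $k$. For products of blocks of at most $k$ spins, the bound $kN$ is due to Hyllus *et al.* and to Tóth [18]. Here no product structure is required.

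### 4.2 A local bound with a small constant

The constant obtained above is large. At the low orders used in practice, the following test is more useful, and it applies to each spin separately.

**Proposition 3.** *If the order is at most $k$, with $k\ge2$, then $\sum_{j\ne i}|\kappa_{ij}|\le2k(k-1)$ for every $i$.*

*Proof.* By Bernstein's inequality, the functional $p\mapsto p'(0)$ has norm at most $k-1$ on polynomials of degree below $k$. The Hahn–Banach and Carathéodory theorems [12] then give $k$ points $x_l\in[-1,1]$ and real weights $\mu_l$ such that $p'(0)=\sum_l\mu_lp(x_l)$ and $\sum_l|\mu_l|\le k-1$.

Take $k$ independent copies $a^{(l)}$ of the joint measurement outcomes of the $A_j$. Set $g=\sum_l\mu_la_i^{(l)}$ and $Y_j=\sum_lx_la_j^{(l)}$ for $j\neq i$, so that $|g|\le k-1$ and $|Y_j|\le k$. The joint cumulant of $g$ and $(Y_j)_{j\in B}$ equals $\kappa_{\{i\}\cup B}\sum_l\mu_lx_l^{|B|}$. It is $\kappa_{ij}$ for $B=\{j\}$, and zero otherwise.

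Let $0<u<1$, $t_j=u\operatorname{sgn}(\kappa_{ij})/k$ and $\Phi=\prod_{j}(1+t_jY_j)>0$. The moment–cumulant relation gives

$$(k-1)\langle\Phi\rangle\ge\langle g\Phi\rangle=\sum_jt_j\kappa_{ij}\Big\langle\frac{\Phi}{1+t_jY_j}\Big\rangle\ge\frac u{2k}\sum_j|\kappa_{ij}|\,\langle\Phi\rangle .$$

Letting $u\to1$ completes the proof. ∎

### 4.3 One-axis twisting

In a permutation-invariant state with identical observables, $\kappa_B=\kappa_{|B|}$ depends only on the size of $B$. A hierarchy then means a bound $|\kappa_n|\le n!\,\varepsilon^{n-1}$ with a small parameter $\varepsilon>0$.

**Corollary 4.** *Let $N\ge2$. If $|\kappa_n|\le n!\,\varepsilon^{n-1}$ for all $n>\varepsilon N$, then $(N-1)|\kappa_2|\le322\,(\varepsilon N+2)$.*

*Proof.* Let $k$ be the smallest even integer with $k\ge\varepsilon N$. Since $\Lambda_n\le N^{n-1}|\kappa_n|/n!$, Eq. (10) holds. Apply Lemma 3 with $\alpha=1/2$ to $M=2m\in\{N-1,N\}$ sites. The matrix element $\langle1\cdots1|e^{\zeta Q}|0\cdots0\rangle$ equals $(\zeta\kappa_2)^m(2m-1)!!$. Since $(2m-1)!!\ge(M/e)^m$, we obtain $M|\kappa_2|\le16e^3k<322k$. ∎

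Consider $N$ spins 1/2 polarised along $z$ and evolving under $\hat H=g\hat J_x^2$, with time scale $\tau=1/(g\sqrt N)$. For $A_i=\sigma_i^y$, the solution of Kitagawa and Ueda [19] gives

$$\kappa_2=\tfrac12\big[1-\cos^{N-2}(2gt)\big]\ \longrightarrow\ \tfrac12\big(1-e^{-2t^2/\tau^2}\big)$$

as $N\to\infty$ at fixed $t/\tau>0$.

At early times, the parameter $\varepsilon$ of any hierarchy is therefore at least a constant times $(t/\tau)^2$. Once $t$ is comparable to $\tau$, it is bounded below by a constant.

More precisely, fix $0<\varepsilon<(1-e^{-2t^2/\tau^2})/644$. For every large $N$, there is an order $n>\varepsilon N$ with $|\kappa_n|>n!\,\varepsilon^{n-1}$. These correlations involve a finite fraction of the atoms, and they grow faster than exponentially with $N$.

This gives a rigorous large-$N$ counterpart of the observation in Ref. [1]. That observation concerns cumulants of the collective operator $\hat J_z$ at $N=16$, a size too small for the present constants.

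## 5. Conclusion

Fermions and spins admit non-Gaussian states of finite order, but their collective fluctuations are strongly constrained. The variance per site is bounded in terms of the order alone, and the counting statistics of fermions and of spins 1/2 is asymptotically Gaussian. A cumulant closure at fixed order therefore cannot produce a physical state with superextensive fluctuations. For spins, a variance $\chi N$ requires an order proportional to $\chi$, and this is optimal.

Three points remain open. The constant in Theorem 2 has not been optimised. The fermionic exponent $4$ is not claimed to be sharp. Finally, the theorems guarantee a large correlation at some order above $k$ without locating that order, which would be valuable for experiments.
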